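\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ad}{ad}

\title[The Poisson basis theorem for noetherian Lie algebras]{The Poisson basis theorem for noetherian graded Lie algebras: a criterion and a counterexample}
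\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ascending chain condition (ACC) on prime and on radical Poisson ideals in the symmetric algebra of a noetherian graded Lie algebra. We prove the following.

\medskip
\noindent{\bf Theorem.} Let $\g$ be a positively graded Lie algebra over an algebraically closed field of characteristic zero. Then $S(\g)$ has ACC on prime Poisson ideals if and only if $\g$ is noetherian. Tensoring with $S(\g)$ preserves the ACC on radical Poisson ideals if and only if $\g$ is strongly noetherian.
\medskip

It follows that $S(\g)$ has ACC on radical Poisson ideals whenever $\g$ is just infinite, whatever its growth. We also construct a noetherian positively graded Lie algebra of cubic growth for which this ACC fails. This disproves a conjecture of Le\'on S\'anchez and Sierra.
\end{abstract}

\maketitle
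\tableofcontents

\section{Introduction}

Throughout, $\kk$ denotes a field of characteristic zero. The bracket of a Lie $\kk$-algebra $\g$ extends to a Poisson bracket on the symmetric algebra $S(\g)$. The Poisson ideals of $S(\g)$ are the ideals stable under the adjoint action, and they are the commutative counterpart of the two-sided ideals of $U(\g)$. When $\g$ is infinite-dimensional, one would like to know how much of Hilbert's basis theorem survives for them. The ACC on all Poisson ideals already fails for loop algebras \cite{PS26}. So, as in the Ritt--Raudenbush theorem of differential algebra, it is natural to consider prime and radical ideals.

Petukhov and Sierra proved the ACC on radical Poisson ideals for the positive Witt algebra \cite[Theorem 2.15]{PS20}. Le\'on S\'anchez and Sierra proved it for every graded Lie algebra with a suitably ordered basis; they call such algebras \emph{Dicksonian} \cite[Theorem 1.2]{LSS}. Going through Mathieu's classification \cite{Mathieu}, they deduced it for the simple graded Lie algebras of polynomial growth. Much more is now known about the Poisson ideals for the Witt, Virasoro and affine algebras \cite{IS,BS,PS23,PS26}, by arguments that use the explicit brackets of those algebras.

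There is an evident necessary condition. Each Lie ideal of $\g$ generates a prime Poisson ideal, so $\g$ must be \emph{noetherian}, that is, have ACC on Lie ideals \cite[Lemma 1.4]{LSS}. The stated long-term goal of \cite{LSS} is to prove the converse for graded Lie algebras, and the following was proposed there as the first step.

\begin{conjecture}[{\cite[Conjecture 1.5]{LSS}}]\label{conj}
If $\kk$ is algebraically closed, every noetherian graded Lie $\kk$-algebra $\g$ of polynomial growth is Dicksonian. In particular, $S(\g)$ has ACC on radical Poisson ideals.
\end{conjecture}

The answer turns out to be different for prime and for radical ideals. For prime ideals and positive gradings, the necessary condition is sufficient, with no assumption on growth.

\begin{theorem}\label{mainprime}
Assume $\kk$ is algebraically closed, and let $\g$ be a positively graded Lie $\kk$-algebra. Then $S(\g)$ has ACC on prime Poisson ideals if and only if $\g$ is noetherian.
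\end{theorem}

For radical ideals the relevant condition comes from noncommutative projective geometry. Following Artin, Small and Zhang \cite{ASZ}, we call $\g$ \emph{strongly noetherian} if the Lie $R$-algebra $R\otimes\g$ has ACC on ideals for every commutative noetherian $\kk$-algebra $R$. This condition is equivalent to the basis theorem in the form that Hilbert's theorem takes, namely with coefficients.

\begin{theorem}\label{mainradical}
For a positively graded Lie $\kk$-algebra $\g$, the following are equivalent.
\begin{enumerate}
\item $\g$ is strongly noetherian.
\item If a Poisson $\kk$-algebra $A$ has ACC on radical Poisson ideals, then so does $A\otimes S(\g)$.
\item $A\otimes S(\g)$ has ACC on radical Poisson ideals whenever the $\kk$-algebra $A$ is a principal ideal domain with zero bracket.
\end{enumerate}
If $\kk$ is algebraically closed, they are also equivalent to:
\begin{enumerate}
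\setcounter{enumi}{3}
\item $S(\g^r\times\kk^m)$ has ACC on radical Poisson ideals for all $r\geq1$ and $m\geq 0$, where $\kk^m$ is abelian.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:symbols}. The sufficiency statements hold for filtered Lie algebras (Theorem~\ref{filtered}), and in that form they contain the basis theorem of \cite{LSS} (Proposition~\ref{dickson}). In Section~\ref{sec:examples} we apply them to classes where no classification or explicit basis is needed. An infinite-dimensional graded algebra or module is \emph{just infinite} if all its nonzero graded ideals, respectively submodules, have finite codimension.

\begin{corollary}\label{maincor}
Assume $\kk$ is algebraically closed. Let $\g$ be a positively graded Lie $\kk$-algebra which is either just infinite, or noetherian of linear growth. Then $S(\g)$ has ACC on radical Poisson ideals.
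\end{corollary}

In Section~\ref{sec:counter} we show that ``strongly'' cannot be omitted, and so Conjecture~\ref{conj} is false.

\begin{theorem}\label{maincounter}
{\rm (Theorem~\ref{counter})} Assume $\kk$ is algebraically closed. There is a finitely generated, positively graded, noetherian Lie $\kk$-algebra $\g$ with $\dim\g_n=O(n^2)$ such that $S(\g)$ does not have ACC on radical Poisson ideals.
\end{theorem}

We also show that Theorems~\ref{mainprime} and~\ref{mainradical} do not extend as stated to arbitrary $\ZZ$-gradings. There is a $\ZZ$-graded Lie algebra of finite length whose symmetric algebra has an infinite ascending chain of prime Poisson ideals (Proposition~\ref{fock}).

In place of the leaders used in \cite{LSS}, we attach to a prime Poisson ideal $P$ a \emph{symbol module}, which is a graded ideal of $K\otimes\g$ for $K=\Frac(S(\g)/P)$. If this module is finitely generated, then $P$ is finitely generated after localising. If it is also generically flat, then inverting one element is enough. Symbols of this kind are classical for finitely many commuting derivations; see the work of Johnson on K\"ahler differentials \cite{Johnson} and of Malgrange on generic involutivity \cite{Malgrange}. The link between strong noetherianity and generic flatness was found in \cite{ASZ} for associative algebras, and Section~\ref{sec:strong} gives the version for modules that we need. Our counterexample is built from a na\"ive noncommutative blowup. These rings are due to Rogalski \cite{Ro} and Keeler, Rogalski and Stafford \cite{KRS}, and the one we use was singled out by Reichstein, Rogalski and Zhang \cite{RRZ}.

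\medskip

{\bf Notation:} Algebras and unadorned tensor products are over $\kk$. \emph{Graded} means $\ZZ$-graded with finite-dimensional components, and \emph{positively graded} means graded and concentrated in degrees $\geq1$. For graded $\g$ we put $\g_\pm=\bigoplus_{n\geq1}\g_{\pm n}$, and regard both as positively graded. In $A\otimes S(\g)$ the two factors Poisson-commute. The residue field at a prime $\mf p$ is $\kappa(\mf p)$, and \emph{affine} means finitely generated over $\kk$.

\section{A review on radical ideals and valuations}

For a subset $\Sigma$ of a Poisson algebra, let $\{\Sigma\}$ be the smallest radical Poisson ideal containing $\Sigma$. The ACC on radical Poisson ideals holds exactly when each of them is $\{\Sigma\}$ for a finite set $\Sigma$. For an ideal $I$ we write $I:s=\{b: sb\in I\}$. The following is the Poisson case of Kolchin's theory of conservative systems \cite[Chapter 0]{Kolchin}.

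\begin{theorem}[{\cite[Theorem 2.7]{LSS}}]\label{kolchin}
Let $B$ be a Poisson algebra.
\begin{enumerate}
\item[(i)] If each prime Poisson ideal $P$ equals $\{\Sigma\}:s$ for some finite $\Sigma\subseteq P$ and some $s\notin P$, then $B$ has ACC on radical Poisson ideals.
\item[(ii)] If $B$ has this ACC, then each radical Poisson ideal is a finite intersection of prime Poisson ideals.
\end{enumerate}
\end{theorem}

We use three further standard facts. In characteristic zero the radical of a Poisson ideal is Poisson \cite[3.3.2]{Dixmier}. A finitely generated module over a noetherian domain is projective if all its fibres have the same dimension. A noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field \cite[7.1.7]{EGA}.

The next lemma takes the place of the infinite affine blowups of \cite{ASZ}. The ring in its proof is a Kronecker function ring.

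\begin{lemma}\label{pid}
Let $R$ be an affine commutative domain, and let $Z$ be a set of nonzero primes of $R$ with $\bigcap Z=0$. Then there are a principal ideal domain $A\supseteq R$ and infinitely many distinct nonzero primes $\mf q_1,\mf q_2,\dots$ of $A$ with $\mf q_i\cap R\in Z$.
\end{lemma}

\begin{proof}
Write $R$ as the union of finite-dimensional subspaces $R_1\subseteq R_2\subseteq\cdots$. Choose $\mf p_1,\mf p_2,\dots\in Z$ in turn, so that $\mf p_i$ contains none of the nonzero spaces of the form
$$R_d\cap\bigcap_{j\in J}\mf p_j,\qquad d\leq i,\quad J\subseteq\{1,\dots,i-1\}.$$
This is possible: pick a nonzero element in each of these finitely many spaces, and take $\mf p_i$ not containing their product. Suppose $0\neq f\in R_d$ lies in $\mf p_{i_1},\dots,\mf p_{i_e}$, where $d\leq i_1<\dots<i_e$. Intersecting $R_d$ with these primes in turn lowers the dimension each time, so $e<\dim R_d$. Thus a nonzero element of $R$ lies in only finitely many $\mf p_i$.

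Let $v_i$ be a discrete valuation of $K=\Frac R$ whose ring dominates $R_{\mf p_i}$. Extend it to $K(T)$ by $v_i(\sum a_lT^l)=\min_l v_i(a_l)$. Each nonzero element of $K(T)$ has value zero for almost all $i$. Put
$$A=\{\phi\in K(T): v_i(\phi)\geq0\text{ for all }i\}.$$
In a nonzero ideal $I$ of $A$, choose $\phi\neq0$ with $\sum_iv_i(\phi)$ minimal. Let $0\neq\psi\in I$. Writing $\phi$ and $\psi$ over a common denominator, we see that for $e\gg0$
$$v_i(\phi+T^e\psi)=\min\{v_i(\phi),v_i(\psi)\}\quad\text{for all }i.$$
By minimality $v_i(\psi)\geq v_i(\phi)$ for all $i$, and so $I=\phi A$. Finally, the primes $\{\phi\in A:v_i(\phi)>0\}$ contract to the $\mf p_i$. Hence they are nonzero, and infinitely many of them are distinct.
\end{proof}

\section{Strongly noetherian Lie algebras}\label{sec:strong}

\noindent{\bf Assumptions:} In this section $L$ is a positively graded Lie algebra and $V=\bigoplus_{n\geq0}V_n$ is a graded $L$-module. For a commutative algebra $R$ we write $V_R=R\otimes V$. A \emph{submodule} of $V_R$ is an $L$-stable $R$-submodule. By passing to top-degree components, the ACC on submodules can be tested on graded submodules.

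\begin{definition}
The module $V$ is
\begin{enumerate}
\item[(i)] \emph{stably noetherian} if $V_K$ is noetherian for every field $K\supseteq\kk$;
\item[(ii)] \emph{strongly noetherian} if $V_R$ is noetherian for every commutative noetherian algebra $R$;
\item[(iii)] \emph{generically flat} if, for every commutative domain $R$ and every finitely generated graded submodule $N\subseteq V_R$, there is $0\neq s\in R$ such that each graded piece of $(V_R/N)[1/s]$ is projective over $R[1/s]$.
\end{enumerate}
We say that $L$ has one of these properties if its adjoint module does.
\end{definition}

It is enough to test (iii) for affine $R$, since the generators of $N$ are defined over an affine subalgebra and projectivity survives base change. Properties (i) and (ii) hold for finite-dimensional modules and are preserved by extensions of modules. Hence they are also preserved by finite products of Lie algebras.

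The following is the module version of a theorem of de Jong \cite[\S5]{ASZ}.

\begin{lemma}\label{dejong}
Assume $\kk$ is algebraically closed, and let $K\supseteq\kk$ be a field. If $V$ is noetherian, respectively just infinite, then so is $V_K$.
\end{lemma}

\begin{proof}
By Chevalley's extension theorem for places, $K$ has a valuation ring $O\supseteq\kk$ with residue field $\kk$. Given a graded submodule $N\subseteq V_K$, let $\overline N$ be the image of $N\cap V_O$ in $V$. The $O$-module $(O\otimes V_n)/(N\cap (O\otimes V_n))$ is finitely generated and torsion-free, hence free. Therefore $\dim_\kk\overline N_n=\dim_KN_n$ for all $n$. The map $N\mapsto\overline N$ thus preserves strict inclusions and codimension, which gives both statements.
\end{proof}

\begin{proposition}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is strongly noetherian.
\item[(b)] Let $A$ be a principal ideal domain, possibly a field, and let $N^1\subseteq N^2\subseteq\cdots$ be graded submodules of $V_A$. Then for all large $j$, the images of $N^j$ and $N^{j+1}$ span the same subspace of $V_{\kappa(\mf q)}$ for every $\mf q\in\Spec A$.
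\item[(c)] $V$ is stably noetherian and generically flat.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b).

\smallskip
(b)$\Rightarrow$(c). Taking $A$ to be a field shows that $V$ is stably noetherian. Let $R$ be an affine domain, let $N\subseteq V_R$ be a graded submodule, and put $M=V_R/N$. Let $Z$ be the set of primes $\mf p$ such that $\dim\kappa(\mf p)\otimes_RM_n>\rank M_n$ for some $n$. If some $s\neq0$ lies in every member of $Z$, then every $M_n[1/s]$ is projective, as required.

Otherwise, take $A$ and $\mf q_1,\mf q_2,\dots$ as in Lemma~\ref{pid}. For each $i$, some $A\otimes_RM_n$ has fibre dimension at $\mf q_i$ greater than its rank, and so has nonzero $\mf q_i$-torsion. Let $N^j\subseteq V_A$ be the preimage of the sum of the $\mf q_i$-primary torsion submodules of $A\otimes_RM$ for $i\leq j$. These are graded submodules, because $L$ acts $A$-linearly. In a suitable degree, $V_A/N^{j-1}$ has $\mf q_j$-torsion, whereas $V_A/N^j$ has none and has the same rank. Their fibres at $\mf q_j$ therefore have different dimensions. This contradicts (b).

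\smallskip
(c)$\Rightarrow$(a). Suppose that $R$ is noetherian and $V_R$ is not. By noetherian induction we may assume that $V_{R/I}$ is noetherian for every ideal $I\neq0$. Then $R$ is a domain, since otherwise $R$ would have a finite filtration with factors $R/\mf p$, $\mf p\neq0$. Let $K=\Frac R$. We show that every graded submodule $N\subseteq V_R$ is finitely generated, which is a contradiction.

Put $\widetilde N=KN\cap V_R$. As $V_K$ is noetherian, there is a finitely generated graded $N'\subseteq N$ with $KN'=KN$. Choose $s\neq0$ such that $(V_R/N')[1/s]$ is torsion-free. Then each element of $\widetilde N/N'$ is killed by a power of $s$. Since $V_R/\widetilde N$ is torsion-free, $\widetilde N/s^e\widetilde N$ embeds in $V_{R/s^eR}$, and so is noetherian, for every $e$.

In particular $\widetilde N=N''+s\widetilde N$ for some finitely generated graded $N''\supseteq N'$. Each graded piece of $\widetilde N/N''$ is a finitely generated $R$-module on which $s$ is both surjective and nilpotent, so it is zero. Thus $\widetilde N$ is finitely generated, and hence $s^e\widetilde N\subseteq N'\subseteq N$ for some $e$. Both $s^e\widetilde N$ and $N/s^e\widetilde N$ are finitely generated, and so $N$ is too.
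\end{proof}

\section{Symbols of prime ideals}\label{sec:symbols}

This section contains the main step, Theorem~\ref{finite}. It uses only the module structure of $\g$, so we state it for modules.

\medskip

\noindent{\bf Assumptions:} Let $\mf l$ be a Lie algebra and $V$ an $\mf l$-module. Both have exhaustive filtrations $F_0\subseteq F_1\subseteq\cdots$ by finite-dimensional subspaces, with $F_{-1}=0$ and
$$[F_i\mf l,F_j\mf l]\subseteq F_{i+j}\mf l,\qquad F_j\mf l\cdot F_nV\subseteq F_{n+j}V.$$
Then $\gr V$ is a graded module over $L=\bigoplus_{j\geq1}\gr_j\mf l$. Let $A$ be any commutative algebra. Put $B=A\otimes S(V)$, on which $\mf l$ acts by $A$-linear derivations, and put $B_n=A\otimes S(F_nV)$.

\medskip

For $f\in B_n$ define
$$d_nf=\sum_w\frac{\partial f}{\partial w}\otimes\overline w\ \in\ B_n\otimes\gr_nV,$$
where $w$ runs over a basis of a complement of $F_{n-1}V$ in $F_nV$. The map $d_n$ is the universal $B_{n-1}$-linear derivation of $B_n$. It plays the part of the separant.

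\begin{lemma}\label{prolong}
Let $f\in B_n$ and $x\in F_j\mf l$, with $j\geq1$. Then
$$x\cdot f\in B_{n+j-1}+B_{n+j-1}\,F_{n+j}V\qquad\text{and}\qquad d_{n+j}(x\cdot f)=\overline x\cdot d_nf,$$
where $\overline x\in\gr_j\mf l$ acts on the factor $\gr V$ only.
\end{lemma}

\begin{proof}
We have $x\cdot f=\sum_v(\partial f/\partial v)(x\cdot v)$, summed over a basis of $F_nV$ extending a basis of $F_{n-1}V$. The coefficients $\partial f/\partial v$ lie in $B_n\subseteq B_{n+j-1}$. If $v\in F_{n-1}V$, then $x\cdot v$ lies in $B_{n+j-1}$ as well. Both claims follow.
\end{proof}

Now let $P$ be an $\mf l$-stable prime ideal of $B$. We put
$$P_n=P\cap B_n,\qquad C_n=B_n/P_n,\qquad K_n=\Frac C_n,\qquad K=\Frac(B/P).$$
The \emph{symbol} $\delta_n(f)$ of $f\in P_n$ is the image of $d_nf$ in $K\otimes\gr_nV$. Let $N_n$ be the $K$-span of $\delta_n(P_n)$. By Lemma~\ref{prolong}, $N=\bigoplus N_n$ is a graded submodule of $(\gr V)_K$. We call it the \emph{symbol module} of $P$.

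The module of differentials $\Omega_{C_n/C_{n-1}}$ is the quotient of $C_n\otimes\gr_nV$ by the span of the image of $d_n(P_n)$. As the characteristic is zero, this gives
\begin{equation}\label{trdeg}
\trdeg(K_n/K_{n-1})=\dim_\kk\gr_nV-\dim_KN_n.
\end{equation}

\begin{theorem}\label{finite}
Assume that $\gr V$ is stably noetherian, and let $P$ be an $\mf l$-stable prime ideal of $B$. There are a finite set $\Sigma\subseteq P$ and a multiplicative set $T\subseteq B\setminus P$ such that
$$T^{-1}P=T^{-1}J,$$
where $J$ is the smallest $\mf l$-stable ideal containing $\Sigma$ and $P\cap A$. If $\gr V$ is strongly noetherian, then $T$ can be taken to consist of the powers of one element.
\end{theorem}

\begin{proof}
Replacing $A$ by $A/(P\cap A)$, we may assume that $A$ is a domain and $P\cap A=0$.

\smallskip
\emph{Step 1: the choice of $\Sigma$ and $T$.} The symbol module $N$ is generated by finitely many symbols $\delta_{n_i}(f_i)$, with $f_i\in P_{n_i}$. Fix $m\geq0$ with $m\geq n_i$ for all $i$. These symbols have coefficients in $C_m$. Let $N'$ be the submodule of $(\gr V)_{C_m}$ that they generate, so that $KN'=N$.

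The ring $B_m$ is a polynomial ring over $A$ in finitely many variables. Choose a finite set $\Sigma'\subseteq P_m$ that is a Gr\"obner basis for the extension of $P_m$ over $\Frac A$. Let $a\in A$ be the product of its leading coefficients. By the division algorithm, $\Sigma'$ generates $P_m[1/a]$. Put $\Sigma=\Sigma'\cup\{f_i\}$.

Choose a multiplicative set $T\subseteq B_m\setminus P$ such that $a$ is invertible in $T^{-1}B_m$ and
\begin{equation}\label{proj}
\text{each graded piece of }T^{-1}\big((\gr V)_{C_m}/N'\big)\text{ is projective over }T^{-1}C_m.
\end{equation}
The set $T=B_m\setminus P$ always works, since then $T^{-1}C_m$ is a field. If $\gr V$ is strongly noetherian, then it is generically flat by Proposition~\ref{equiv}, and the powers of one element suffice.

We prove by induction on $n\geq m$ that $T^{-1}P_n\subseteq T^{-1}J$. This holds for $n=m$ by the choice of $\Sigma'$. Let $n>m$, and assume it for $n-1$.

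\smallskip
\emph{Step 2: the new equations are linear.} Put $D=T^{-1}C_{n-1}$, and identify $W=\gr_nV$ with a complement of $F_{n-1}V$ in $F_nV$. The quotient of $T^{-1}B_n$ by the ideal generated by $P_{n-1}$ is $D\otimes S(W)$. So there is a surjection
$$\pi:D\otimes S(W)\longrightarrow T^{-1}C_n,$$
which is injective on $D$. Let $\Lambda\subseteq D\otimes S(W)$ be the $D$-span of the images of all elements
$$x_1\cdots x_e\cdot f_i,\qquad x_l\in F_{j_l}\mf l,\quad j_l\geq1,\quad n_i+j_1+\dots+j_e=n.$$
These elements lie in $J\cap B_n$, so it is enough to show that $\Lambda$ generates $\ker\pi$.

Since $n>n_i$, we have $e\geq1$. By Lemma~\ref{prolong}, $\Lambda\subseteq D\oplus(D\otimes W)$, and the projection $Y$ of $\Lambda$ to $D\otimes W$ is the $D$-span of $N'_n$. By \eqref{proj}, $N'_n$ becomes a direct summand over $T^{-1}C_m$, and hence over $D$. Thus
$$D\otimes W=Y\oplus Y',$$
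where $Y'$ is projective of rank $\rho=\dim W-\dim_KN_n$.

Now $\pi$ kills $\Lambda$ and is injective on $D$, so $\Lambda\cap D=0$. Therefore $\Lambda$ is the graph of a $D$-linear map $Y\to D$. After a translation of the variables we obtain
$$(D\otimes S(W))/(\Lambda)\cong S_D(Y').$$

\smallskip
\emph{Step 3: there are no other equations.} Consider the induced surjection $S_D(Y')\to T^{-1}C_n$. After tensoring with $K_{n-1}=\Frac D$, its source is a polynomial ring in $\rho$ variables. Its target is then a domain of transcendence degree $\rho$, by \eqref{trdeg}. So the map becomes an isomorphism, and its kernel is $D$-torsion. But $S_D(Y')$ is torsion-free, since $Y'$ is projective. Hence the kernel is zero, and $\Lambda$ generates $\ker\pi$.
\end{proof}

\begin{remark}\label{affine}
The proof shows that $T^{-1}C_n\cong S_D(Y')$ for $n>m$. In particular, if $N$ has finite codimension in $(\gr V)_K$, then $T^{-1}(B/P)=T^{-1}C_n$ for all large $n$.
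\end{remark}

\subsection{Proof of the main theorems}

We first treat the sufficiency statements, in greater generality.

\begin{theorem}\label{filtered}
Let $\g$ be a Lie algebra with a filtration as above, let $L=\bigoplus_{j\geq1}\gr_j\g$, and let $A$ be a Poisson algebra.
\begin{enumerate}
\item[(i)] If $L$ is stably noetherian and $A$ has ACC on prime Poisson ideals, then so does $A\otimes S(\g)$.
\item[(ii)] If $L$ is strongly noetherian and $A$ has ACC on radical Poisson ideals, then so does $A\otimes S(\g)$.
\end{enumerate}
In particular, (i) and (ii) apply to a graded Lie algebra $\g$ for which both $\g_+$ and $\g_-$ are stably, respectively strongly, noetherian.
\end{theorem}

\begin{proof}
Take $\mf l=V=\g$. The $L$-module $\gr\g$ contains $L$ with finite codimension, so it inherits the hypothesis on $L$. Poisson ideals of $A\otimes S(\g)$ are $\g$-stable, and they contract to Poisson ideals of $A$.

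(i) Let $P^1\subseteq P^2\subseteq\cdots$ be prime Poisson ideals. Their union $P$ is prime and Poisson; take $\Sigma$, $T$ and $J$ for $P$ as in Theorem~\ref{finite}. For large $i$ we have $\Sigma\subseteq P^i$ and $P^i\cap A=P\cap A$, and hence $J\subseteq P^i$. If $b\in P$, then $tb\in J\subseteq P^i$ for some $t\in T$. As $t\notin P^i$, we get $b\in P^i$. So $P^i=P$.

(ii) Let $P$ be a prime Poisson ideal. By Theorem~\ref{finite}, $P[1/t]=J[1/t]$ for some $t\notin P$. Choose a finite set $\Sigma_0$ that generates $P\cap A$ as a radical Poisson ideal of $A$, and put $I=\{\Sigma\cup\Sigma_0\}$. Then $J\subseteq I\subseteq P$. If $b\in P$, then $t^eb\in I$ for some $e\geq1$, and so $tb\in I$ because $I$ is radical. Thus $P=I:t$, and Theorem~\ref{kolchin}(i) applies.

For the last statement, filter $\g$ by $F_n\g=\bigoplus_{|i|\leq n}\g_i$. Then $L\cong\g_+\times\g_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainprime}]
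If $\g$ is noetherian, then it is stably noetherian by Lemma~\ref{dejong}, and we apply Theorem~\ref{filtered}(i) with $A=\kk$. Conversely, a Lie ideal $\mf n$ of $\g$ generates a prime Poisson ideal whose intersection with $\g$ is $\mf n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainradical}]
Theorem~\ref{filtered}(ii) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. We get (2)$\Rightarrow$(4) by starting from $A=\kk[z_1,\dots,z_m]$ and applying (2) $r$ times.

\smallskip
(3)$\Rightarrow$(1). Let $A$ be a principal ideal domain and $N$ an ideal of $\g_A$. For $\mf q\in\Spec A$, let $N(\mf q)$ be the span of the image of $N$ in $\g_{\kappa(\mf q)}$. The kernel of
$$A\otimes S(\g)\longrightarrow S_{\kappa(\mf q)}\big(\g_{\kappa(\mf q)}/N(\mf q)\big)$$
is a prime Poisson ideal. Let $Q(N)$ be the intersection of these kernels over all $\mf q$. It is a radical Poisson ideal which contains $N$ and increases with $N$. If $N\subseteq N'$ and $Q(N)=Q(N')$, then $N'\subseteq Q(N)$, and so $N'(\mf q)=N(\mf q)$ for all $\mf q$. Hence (3) implies condition (b) of Proposition~\ref{equiv}.

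\smallskip
(4)$\Rightarrow$(1), for $\kk$ algebraically closed. The case $r=1$, $m=0$ shows that $\g$ is noetherian, and so it is stably noetherian by Lemma~\ref{dejong}. By Proposition~\ref{equiv}, it remains to prove generic flatness.

Let $R$ be a domain which is a quotient of $\kk[z_1,\dots,z_m]$. Let $N$ be a graded ideal of $\g_R$, put $M=\g_R/N$, and fix $r>\dim R$. The algebra $E=S_R(M^{\oplus r})$ is a quotient of $S(\g^r\times\kk^m)$ by a Poisson ideal. Its nilradical is Poisson, so $E$ has finitely many minimal primes by Theorem~\ref{kolchin}(ii). Exactly one of them meets $R$ trivially, because $(\Frac R)\otimes_RE$ is a domain. Choose $0\neq s\in R$ lying in all the others.

The nilradical of $E[1/s]$ is now prime. The same therefore holds for each of its subalgebras $E_n=S_R(M_n^{\oplus r})[1/s]$. So $\Spec E_n$ is irreducible, of dimension $\dim R+r\rank M_n$. Comparing with its fibre over a point $\mf p\in\Spec R[1/s]$ gives
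$$r\dim\big(\kappa(\mf p)\otimes_RM_n\big)\leq\dim R+r\rank M_n.$$
Since $r>\dim R$, all fibres of $M_n[1/s]$ have dimension $\rank M_n$. Thus $M_n[1/s]$ is projective for every $n$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dicksonian Lie algebras}

A Dicksonian Lie algebra $\g$ comes with a homogeneous basis, totally ordered compatibly with the grading, and with sets $\mc L_\pm(b)$ of basis elements attached to each basis element $b$ \cite[\S3]{LSS}. The \emph{leader} of a nonzero element is the largest basis element that occurs in it. We need only two consequences of the definitions.
\begin{enumerate}
\item[(D1)] If $b'\in\mc L_+(b)$, then some product of operators $\ad x$, with $x\in\g_+$, sends $b$ to an element with leader $b'$, and sends all basis elements smaller than $b$ into the span of those smaller than $b'$.
\item[(D2)] If $b_1<b_2<\cdots$ are basis elements in $\g_+$, then $b_j\in\mc L_+(b_i)$ for some $i<j$.
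\end{enumerate}
For (D2), apply the Dicksonian condition to the pairs $(b_i,b_i)$, and note that $b_j\notin\mc L_-(b_i)$ for reasons of degree. The symmetric statements hold for $\g_-$.

\begin{proposition}\label{dickson}
If $\g$ is Dicksonian, then $\g_+$ and $\g_-$ are strongly noetherian.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $\g_+$. Suppose that $R$ is noetherian and that $I$ is an ideal of $R\otimes\g_+$ which is not finitely generated. Choose $f_1,f_2,\dots\in I$, each outside the ideal generated by its predecessors, and with leader $b_j$ as small as possible. Let $r_j\in R$ be the coefficient of $b_j$ in $f_j$. Then $b_1\leq b_2\leq\cdots$.

By (D2) and Ramsey's theorem, there is an infinite subsequence on which either the $b_j$ are all equal, or $b_j\in\mc L_+(b_i)$ whenever $i<j$. In both cases, for $i<j$ in this subsequence, the ideal generated by $f_i$ contains an element with leader $b_j$ and leading coefficient $r_i$; in the second case this is (D1). As $R$ is noetherian, some $r_j$ lies in the ideal generated by the earlier $r_i$ of the subsequence. We can then lower the leader of $f_j$ modulo its predecessors, contrary to its choice.
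\end{proof}

So Theorem~\ref{filtered} recovers \cite[Theorem 1.2]{LSS}, and extends it to arbitrary Poisson coefficient algebras with ACC on radical Poisson ideals.

\subsection{Just infinite Lie algebras and linear growth}

In this subsection $\kk$ is algebraically closed. Corollary~\ref{maincor} follows from Theorem~\ref{mainradical} and the next result.

\begin{proposition}\label{justinf}
Let $\g$ be a positively graded Lie algebra. Suppose that $\g$ is just infinite, or that $\g$ is noetherian and $\dim(\g_1\oplus\dots\oplus\g_n)=O(n)$. Then $\g$ is strongly noetherian.
\end{proposition}

\begin{proof}
We first show that every just infinite graded module $V=\bigoplus_{n\geq 0}V_n$ is strongly noetherian. By Lemma~\ref{dejong}, $V_K$ is just infinite, hence noetherian, for every field $K$. Let $R$ be an affine domain with fraction field $K$, and let $N\neq0$ be a graded submodule of $V_R$. Then $KN$ contains $V_{\geq n}$ for some $n$. As $V_{\geq n}$ is a finitely generated module, $sV_{\geq n}\subseteq N$ for some $s\neq0$. So $(V_R/N)[1/s]$ is finitely generated over $R[1/s]$, and its graded pieces become free after inverting one more element. Thus $V$ is generically flat, and Proposition~\ref{equiv} applies.

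Now let $\g$ be noetherian of linear growth. Since $\g/[\g,\g]$ is finite-dimensional, $\g$ is generated in degrees at most $c$, for some $c$. Consider an infinite-dimensional, finitely generated graded $\g$-module. Above the degrees of its generators, it has a nonzero component among any $c$ consecutive degrees. Its dimension up to degree $n$ is therefore at least $n/c-O(1)$. It follows that the number of infinite-dimensional factors in a descending chain of graded ideals of $\g$ is bounded.

By noetherianity, every infinite-dimensional graded ideal has a just infinite quotient module. So the adjoint module has a finite filtration whose factors are just infinite or finite-dimensional. It is therefore strongly noetherian.
\end{proof}

In the just infinite case we can also describe the prime quotients. The first assertion below is the analogue of \cite[Corollary 4.6]{LSS}, with no condition on a basis.

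\begin{corollary}
Let $\g$ be a just infinite positively graded Lie algebra, and let $P$ be a nonzero prime Poisson ideal of $S(\g)$. Then $(S(\g)/P)[1/t]$ is affine for some $t\notin P$. Moreover, either $P$ contains a Lie ideal of finite codimension in $\g$, or $\g$ embeds in the Lie algebra of derivations of the finitely generated field $K=\Frac(S(\g)/P)$.
\end{corollary}

\begin{proof}
Since $P\neq0$, formula \eqref{trdeg} shows that the symbol module is nonzero. By Lemma~\ref{dejong} it has finite codimension. The first assertion now follows from Proposition~\ref{justinf}, Theorem~\ref{finite} and Remark~\ref{affine}.

Suppose that the kernel $\mf a$ of $\g\to\Der_\kk K$ is nonzero. A just infinite Lie algebra has zero centre, so $[\mf a,\g]$ is a nonzero ideal, and it is contained in $P$. It has finite codimension, because its top-degree components span a nonzero graded ideal of the same codimension.
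\end{proof}

\section{On noetherian Lie algebras without a basis theorem}\label{sec:counter}

In this section $\kk$ is algebraically closed.

\subsection{A counterexample of polynomial growth}

Let $X$ be an abelian surface with a point $c$ that generates a Zariski dense subgroup. For instance, take the product of the elliptic curves $y^2=x^3-2$ and $y^2=x^3-2x$, with $c=((3,5),(2,2))$. Both points have infinite order by the Nagell--Lutz theorem. The two curves have complex multiplication by different fields, so they are not isogenous, and no proper closed subgroup contains $c$.

Let $\sigma$ be translation by $c$, and let $\mc L$ be a very ample invertible sheaf on $X$. The points $c_i=\sigma^{-i}(c)$ are distinct; let $\mf m_i$ be the ideal sheaf of $c_i$. Put
$$\mc I_n=\mf m_0\mf m_1\cdots\mf m_{n-1},\qquad\mc L_n=\mc L\otimes\sigma^*\mc L\otimes\dots\otimes(\sigma^{n-1})^*\mc L.$$
The \emph{na\"ive blowup algebra} is
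$$R=\bigoplus_{n\geq0}H^0(X,\mc I_n\otimes\mc L_n),\qquad fg=f\otimes(\sigma^m)^*g\quad\text{for }f\in R_m.$$
We use the following known result. It depends on the theorem of Cutkosky and Srinivas that every infinite subset of $\ZZ c$ is dense in $X$ \cite[Theorem 7]{CS}.

\begin{theorem}[{\cite[Theorem 1.1]{KRS}, \cite[Theorem 0.2 and the example in \S2]{RRZ}}]\label{naive}
The algebra $R$ is a noetherian domain, and every nonzero graded two-sided ideal of $R$ has finite codimension.
\end{theorem}

The sheaf $\mc L_n$ is numerically equivalent to $\mc L^{\otimes n}$, so Riemann--Roch gives
\begin{equation}\label{growth}
\dim R_n=\tfrac12(\mc L\cdot\mc L)\,n^2+O(n).
\end{equation}
Write $R_+=\bigoplus_{n\geq1}R_n$. The source of the counterexample is that $R$ has modules which look like point modules up to an arbitrarily high degree, and then branch.

\begin{lemma}\label{branch}
For each $i\geq0$ there is a graded right ideal $N^i\subseteq R_+$ such that $(R_+/N^i)_n$ has dimension $1$ for $1\leq n\leq i$, and dimension $2$ for $n>i$.
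\end{lemma}

\begin{proof}
Put $N^i=\bigoplus_{n\geq1}H^0(X,\mf m_i\mc I_n\otimes\mc L_n)$. This is a right ideal, since $\mc I_m\cdot(\sigma^m)^*\mc I_n=\mc I_{m+n}$. As $\mc L$ is very ample, $R_1$ generates the sheaf $\mf m_0\otimes\mc L$. Taking products, $R_n$ generates $\mc I_n\otimes\mc L_n$. Hence $(R_+/N^i)_n\cong\mc I_n/\mf m_i\mc I_n$. At $c_i$, the sheaf $\mc I_n$ is the unit ideal if $n\leq i$, and is the maximal ideal of a smooth point of a surface if $n>i$.
\end{proof}

We now pass to Lie algebras. With $E_{ij}$ denoting the matrix units, put
$$\h=\bigoplus_{i\neq j}R_+E_{ij}\ \oplus\ \sum_{i\neq j}[R_+E_{ij},R_+E_{ji}]\ \subseteq\ M_3(R).$$
The second summand consists of diagonal matrices. By the Jacobi identity $\h$ is a Lie subalgebra, and it is positively graded by the degree in $R$. It acts on the right on the space of row vectors $V=R_+\oplus R_+\oplus R_+$.

\begin{lemma}\label{hjust}
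The Lie algebra $\h$ is just infinite, and $V$ is a noetherian $\h$-module.
\end{lemma}

\begin{proof}
Let $I$ be a nonzero graded ideal of $\h$. For $i\neq j$ put $I_{ij}=\{a\in R_+:aE_{ij}\in I\}$. We first show that some $I_{ij}$ is nonzero. Take a nonzero homogeneous $z=(z_{pq})\in I$.

If $z_{ji}\neq0$ for some $i\neq j$, then for $0\neq r\in R_+$ we have
$$[[z,rE_{ij}],rE_{ij}]=-2\,rz_{ji}r\,E_{ij}\neq0.$$
If $z$ is diagonal, then $[z,rE_{ij}]=(z_{ii}r-rz_{jj})E_{ij}$. Suppose that all these brackets vanish. For distinct $i,j,l$ we then have $z_{ii}r=rz_{jj}=z_{ll}r$. So the diagonal entries of $z$ all equal one nonzero central element $a\in R_+$. By Theorem~\ref{naive}, $aR$ has finite codimension. This forces $\dim R_n$ to be bounded, contradicting \eqref{growth}.

Thus some $I_{ij}$ contains a homogeneous element $a\neq0$. For any distinct $p,q,l$, bracketing with $R_+E_{ql}$ and with $R_+E_{lp}$ gives
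$$I_{pq}R_+\subseteq I_{pl}\qquad\text{and}\qquad R_+I_{pq}\subseteq I_{lq}.$$
These two moves connect all six off-diagonal positions. So each $I_{pq}$ contains $(R_+)^ua(R_+)^v$ for some $u,v\geq1$, and this is a nonzero graded two-sided ideal of $R$. By Theorem~\ref{naive}, there is $e$ such that $R_{\geq e}E_{pq}\subseteq I$ for all $p\neq q$. In a bracket $[rE_{pq},r'E_{qp}]$ of degree at least $2e$, one of the two factors has degree at least $e$. Hence $I\supseteq\h_{\geq2e}$, and $\h$ is just infinite.

Next let $\mf b=M_3((R_+)^2)$, an ideal of finite codimension in $M_3(R)$. It is spanned by the products $(rE_{il})(r'E_{lj})$ with $l\neq i,j$. So every $\h$-submodule $N$ of $V$ satisfies
$$N\mf b\subseteq N\subseteq NM_3(R).$$
Since $R$ is noetherian, along an ascending chain of $\h$-submodules $N$ the modules $NM_3(R)$ stabilise, say at $\widetilde N$. From then on the chain lies between $\widetilde N\mf b$ and $\widetilde N$. The space $\widetilde N/\widetilde N\mf b$ is finite-dimensional, because $\widetilde N$ is finitely generated over $M_3(R)$. So the chain stabilises.
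\end{proof}

\begin{theorem}\label{counter}
Let $\g=\h\ltimes V$, with $V$ abelian. Then $\g$ is finitely generated, positively graded and noetherian, and $\dim\g_n=O(n^2)$. The algebra $S(\g)$ has an infinite strictly ascending chain of radical Poisson ideals. In particular, $\g$ is neither Dicksonian nor strongly noetherian.
\end{theorem}

\begin{proof}
By Lemma~\ref{hjust}, $V$ and $\g/V$ are noetherian $\g$-modules, so $\g$ is noetherian. Being positively graded, it is then finitely generated. The bound on $\dim\g_n$ follows from \eqref{growth}.

Let $\mf n_i=N^i\oplus N^i\oplus N^i\subseteq V$, with $N^i$ as in Lemma~\ref{branch}. This is a Lie ideal of $\g$, so $P^i=\mf n_iS(\g)$ is a prime Poisson ideal, with quotient $S(\g/\mf n_i)$. The radical Poisson ideals
$$Q_m=\bigcap_{i\geq m}P^i\qquad(m\geq0)$$
form an ascending chain. We show that $Q_m\neq Q_{m+1}$.

For $f\in R_+$, write $f^{(1)}$ and $f^{(2)}$ for the elements $(f,0,0)$ and $(0,f,0)$ of $V$. By Lemma~\ref{branch}, there are $f,g\in R_{m+1}$ that are linearly independent modulo $N^m$. Put
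$$\Delta_m=f^{(1)}g^{(2)}-g^{(1)}f^{(2)}\in S^2(V).$$
In $S(\g/\mf n_m)$ this is the determinant of four independent variables, so $\Delta_m\notin P^m$. If $i\geq m+1$, then $(R_+/N^i)_{m+1}$ is one-dimensional. So $f$ and $g$ are linearly dependent modulo $N^i$, and $\Delta_m\in P^i$. Thus $\Delta_m\in Q_{m+1}\setminus Q_m$.

The last sentence follows from \cite[Theorem 1.2]{LSS} and Theorem~\ref{mainradical}.
\end{proof}

\begin{remark}
By Theorem~\ref{mainprime}, this $S(\g)$ does have ACC on prime Poisson ideals. The failure for radical ideals also passes to the enveloping algebra. Indeed, the ideals $\mf n_iU(\g)$ are completely prime, and $\Delta_m$ lies in $S(V)=U(V)\subseteq U(\g)$. The same computation then shows that $U(\g)$ does not have ACC on semiprime ideals.
\end{remark}

\subsection{Gradings that are not positive}

Our last example has intermediate growth. It shows that the hypothesis on $\g_+$ and $\g_-$ in Theorem~\ref{filtered} cannot be replaced by the same hypothesis on $\g$.

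\begin{proposition}\label{fock}
There is a strongly noetherian graded Lie algebra $\g$, of finite length as a module over itself, such that $S(\g)$ has an infinite strictly ascending chain of prime Poisson ideals.
\end{proposition}

\begin{proof}
Let $W$ have basis $x_1,x_2,\dots$, with $\deg x_n=n$. Put $\Phi=S(W)$ and $\partial_n=\partial/\partial x_n$. The derivations
$$e=\sum_n nx_{n+1}\partial_n,\qquad f=\sum_n(n+1)x_n\partial_{n+1},\qquad h=\sum_n nx_n\partial_n$$
span a copy of $\mf{sl}_2$. Together with the operators $x_n$, $\partial_n$ and the identity $z$, they span a graded Lie algebra $\mf l$ of operators on $\Phi$. Put $\g=\mf l\ltimes\Phi$, with $\Phi$ abelian.

The adjoint module has five composition factors: $\Phi$, $\kk z$, the span of the $x_n$, the span of the $\partial_n$, and $\mf{sl}_2$. Each factor $M$ has endomorphism ring $\kk$. By the density theorem, for a commutative algebra $A$ the submodules of $A\otimes M$ are the $I\otimes M$ with $I$ an ideal of $A$. So $\g$ is strongly noetherian.

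Let $D=\kk[u]\otimes S(W)\otimes S(S^2W)$. Write $\mu_n$ for the variable $x_n$ of the second factor, and $q_{mn}$ for the variable $x_mx_n$ of the third. Define a linear map $\gamma:\Phi\to D$ by the formula for the moments of a Gaussian:
$$\gamma(p)=u\cdot\Big(\exp\big(\tfrac12\textstyle\sum_{m,n}q_{mn}\partial_m\partial_n\big)\,p\Big)\Big|_{x=\mu}.$$
For each $y\in\mf l$ there is a derivation $\widetilde y$ of $D$ with $\gamma(yp)=\widetilde y\gamma(p)$ for all $p$. For $y\in\mf{sl}_2$ it is given by the natural action on $W$ and $S^2W$. For the other basis elements we take
$$\widetilde z=u\frac{\partial}{\partial u},\qquad\widetilde{\partial_n}=\frac{\partial}{\partial\mu_n},\qquad\widetilde{x_n}=\mu_nu\frac{\partial}{\partial u}+\sum_mq_{nm}\frac{\partial}{\partial\mu_m}.$$
The algebra homomorphism $\Gamma:S(\Phi)\to D$ extending $\gamma$ then satisfies $\Gamma\circ y=\widetilde y\circ\Gamma$.

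Let $N$ be an $\mf{sl}_2$-submodule of $S^2W$. The prime ideal $ND$ is stable under every $\widetilde y$, so $Q_N=\Gamma^{-1}(ND)$ is an $\mf l$-stable prime of $S(\Phi)$. Since $\Phi$ is abelian, $Q_NS(\g)$ is a prime Poisson ideal of $S(\g)$. Write $[p]$ for $p\in\Phi$ regarded as a variable of $S(\Phi)$. Then
$$\Gamma\big([1][x_mx_n]-[x_m][x_n]\big)=u^2q_{mn}.$$
It follows that a strict inclusion $N\subsetneq N'$ gives $Q_NS(\g)\subsetneq Q_{N'}S(\g)$.

Finally, a finitely generated graded $\mf{sl}_2$-submodule of $S^2W$ is finitely generated over $\kk[e]$, so its components have bounded dimension. But $\dim(S^2W)_n=\lfloor n/2\rfloor$. Hence $S^2W$ has an infinite strictly ascending chain of submodules.
\end{proof}

Two points are not decided by our results. Corollary~\ref{maincor} and Theorem~\ref{counter} leave a gap between linear and cubic growth, and Theorem~\ref{mainradical} concerns $S(\g)$ together with coefficients or products.

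\begin{question}
Is every noetherian positively graded Lie algebra of quadratic growth strongly noetherian? If $\g$ is positively graded and $S(\g)$ alone has ACC on radical Poisson ideals, must $\g$ be strongly noetherian?
\end{question}

\end{document}
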